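\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\p{\partial}
\def\ls{\lesssim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title[The Integrable Hirota-Satsuma System]
{On the Sharp Well-Posedness for the Integrable Hirota-Satsuma System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev threshold for the Hirota-Satsuma system in its
integrable case, on the line and on the circle. If the coupling constant is
positive, the system is globally well-posed in $H^s\times H^s$ for
$-1\le s<0$ and data of any size. If it is negative, the system is locally
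well-posed in the same spaces, and some smooth solutions blow up in finite
time. For both signs, norm inflation occurs as soon as one of the two Sobolev
indices is smaller than $-1$. The proof adapts the commuting flows of Killip
and Vi\c{s}an to a fourth-order spectral problem. It uses a pair of Riccati
variables in which the non-divergence nonlinearity is meaningful in $H^{-1}$.

\smallskip
\noindent{\it MSC:} 35Q53; 37K10; 35B44

\noindent{\it Keywords:} Hirota-Satsuma system; coupled KdV equations;
commuting flows; blow-up
\end{abstract}

\maketitle

\section{Introduction}

The subject of this work is the initial value problem (IVP)
\begin{equation}\label{eq:hs}
  \left\{
   \begin{array}{l}
     u_t-a(u_{xxx}+6uu_x)=2bvv_x, \\
     v_t+v_{xxx}+3uv_x=0, \\
     u(0)=u_0, \;\; v(0)=v_0,
   \end{array}
  \right.
\end{equation}
for real functions $u,v$, with $x\in\R$ or $x\in\T=\R/2\pi\mathbb Z$. Hirota
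and Satsuma \cite{hs} proposed it as a model for two long waves with different
dispersion. It contains the Korteweg-de Vries (KdV) equation as the case
$v=0$, and it conserves
\begin{equation}\label{eq:mass}
  \int\Big(u^2+\frac23 bv^2\Big)dx,
\end{equation}
which is positive definite exactly when $b>0$. For $a=1/2$ the system is
completely integrable, with a Lax operator of order four \cite{df,sh,wi}.

We recall what is known in $H^s\times H^s$, stating the results for $a=1/2$.
On the line, Feng \cite{fe} proved local well-posedness (LWP) for $s\ge1$ and
$b>0$. Alvarez-Samaniego and Carvajal \cite{ac} reached $s>3/4$, and pointed to
the non-divergence term $uv_x$ as a possible obstacle at lower regularity. Yang
and Zhang \cite{yz1} obtained LWP for $s>-3/4$, and global well-posedness (GWP)
for $s\ge0$ and $b>0$. They asked whether their local solutions are global in
the remaining cases. Deiga \cite{de} recently treated two different Sobolev
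indices, both larger than $-3/4$. On the circle, LWP was proved by Angulo
\cite{an} for $s\ge1$ and by Yang and Zhang \cite{yz2} for $s>-1/4$, when $u_0$
has mean zero. A contraction argument cannot work for $-1\le s<-3/4$, because
the solution map is not uniformly continuous there \cite{ac}.

For the single KdV equation the true threshold is lower. GWP holds in $H^{-1}$,
by Kappeler and Topalov \cite{kt} on $\T$ and by Killip and Vi\c{s}an \cite{kv}
on $\R$, and well-posedness fails below $H^{-1}$ (Molinet \cite{mo1,mo2}; see
also \cite{ca}). We prove the corresponding theorem for the integrable system
\eqref{eq:hs}, and we decide for which sign of $b$ it is global.

Our notion of well-posedness is that of \cite{kt,kv}. A \emph{smooth solution}
is a solution which is $C^1$ in time with values in $H^\infty\times H^\infty$.
The IVP is \emph{locally well-posed} in $H^s\times H^s$ if every ball of this
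space has a time $T>0$ with two properties: smooth data in the ball have a
unique smooth solution on $[-T,T]$, and the solution map extends continuously
to a map from the ball into $C([-T,T];H^s\times H^s)$. It is \emph{globally
well-posed} if $T$ may be taken arbitrarily large. Our results, for $a=1/2$,
$b\ne0$, on both $\R$ and $\T$, are the following.

\smallskip
\noindent{\bf i.)} If $b>0$, the IVP is globally well-posed in $H^s\times H^s$
for $-1\le s<0$, with bounds uniform in time. If $b<0$, it is locally well-posed
in the same spaces (Theorem \ref{th:wp}). No condition on the size or on the
mean of the data is required.

\noindent{\bf ii.)} The index $-1$ is optimal for each component separately:
there is norm inflation in $H^{s_1}\times H^{s_2}$ whenever
$\min\{s_1,s_2\}<-1$ (Theorem \ref{th:ill}).

\noindent{\bf iii.)} If $b<0$, there are smooth solutions all of whose Sobolev
norms blow up in finite time (Theorem \ref{th:blow}).

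\smallskip
\noindent
In particular, the local solutions of \cite{yz1} with $a=1/2$ are global for
$b>0$, and need not be global for $b<0$.

The scheme of the proof is the method of commuting flows of \cite{kv}.
Conservation laws in negative Sobolev spaces were constructed in
\cite{kvz,kota}, and Riccati variables were used for KdV in $H^{-1}$ in
\cite{bk,kkl}. For a Lax operator of higher order, the closest works we know are
those of Chen and Shan \cite{cs} and Harrop-Griffiths \cite{hg} on small
solutions of the good Boussinesq equation. There the operator has order three,
and a contraction argument is available at the endpoint. In \cite{cs}, as here,
coercivity comes from combining two spectral invariants.

Two points are specific to \eqref{eq:hs}. First, the spectral problem has two
different families of invariants, attached to real and to imaginary values of
the spectral parameter. Both are indefinite, and the combination which is
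positive depends on the sign of $b$. Second, one needs coordinates which
determine $v$ and whose evolution makes sense in $H^{-1}$, although $uv_x$ does
not. We use the difference of the Riccati variables at two distinct real values
of the spectral parameter. No dispersive estimate is needed, so the line and the
circle are treated together.

The plan is as follows. Section 2 introduces the Riccati variables and the
approximating vector fields, and proves the main estimate (Proposition
\ref{pr:main}). Section 3 contains the conservation laws and the a priori
bounds. The three theorems are proved in Section 4. Some algebraic identities
are verified in the Appendix.

\smallskip
\noindent{\bf Notation:}
\begin{itemize}
\item A prime, or $\p$, denotes the $x$-derivative. $\|\cdot\|$ is the $L^2$
 norm.
\item $\|f\|_{s,k}^2=\int(\xi^2+k^2)^s|\hat f(\xi)|^2d\xi$ and
 $\|f\|_s=\|f\|_{s,1}$. On a circle the integral is a sum, normalized so that
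 $\|f\|_0=\|f\|$. $H^\infty=\bigcap_sH^s$.
\item $P_{<K}$ and $P_{\ge K}$ are the Fourier projections onto $|\xi|<K$ and
 $|\xi|\ge K$.
\item For $j\in\{1,2\}$ we put $j^*=3-j$ and $\nu_j=(-1)^{j+1}$.
\item $I$ is the $2\times2$ identity, $S=\diag(1,-1)$, and
 $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The diagonal
 and off-diagonal parts of a matrix $A$ are $A_d$ and $A_o$. The product
 $f\cdot g=f_1g_1+f_2g_2$ is bilinear.
\item Constants implied by $\ls$ and $\approx$ do not depend on the period, on
 time, or on the parameters $k,\kappa,K$.
\end{itemize}

\section{On the Spectral Problem}

\subsection{Initial Comments}\label{ss:comments}
{\bf(1)} From now on $a=1/2$ and $b\ne0$. After multiplying $v$ by a constant we
may assume $|b|=3$. Let $\epsilon=1$ if $b<0$, let $\epsilon=i$ if $b>0$, and
put
\[
 \varphi=\epsilon v,\qquad q_j=u-\nu_j\varphi,\qquad h_j=u+2\nu_j\varphi,\qquad
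 \mathcal D_jf=\tfrac12f'''+2q_jf'+q_j'f .
\]
Then \eqref{eq:hs} reads
\begin{equation}\label{eq:X}
 q_t=X(q),\qquad X(q)_j=\mathcal D_jh_j .
\end{equation}
We identify $q=(q_1,q_2)$ with $(u,\varphi)$ when taking norms, and we write
\[
 N(k)=N(k;q)=\|q\|_{-1,k},\qquad
 \Theta(K;q)^2=\int_{|\xi|\ge K}\xi^{-2}|\hat q(\xi)|^2d\xi .
\]
In this section $u$ and $\varphi$ may be complex. We call $q$ \emph{real} if $u$
and $v$ are real.

\smallskip\noindent
{\bf(2)} If $q$ is a solution, so is
$q_\lambda(x,t)=\lambda^{-2}q(x/\lambda,t/\lambda^3)$, and for $\lambda\ge1$
\begin{equation}\label{eq:scale}
 \|q_\lambda\|_s=\lambda^{-s-3/2}\|q\|_{s,\lambda},\qquad
 \|q_\lambda\|_{-1}\le\lambda^{-1/2}\|q\|_{-1}.
\end{equation}
It is therefore enough to study small data in $H^{-1}$, on $\R$ or on
$\R/2\pi\lambda\mathbb Z$ with $\lambda\ge1$. On all these domains, for
$|k|\ge1$,
\begin{equation}\label{eq:emb}
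 \|f\|_{L^\infty}\ls|k|^{-1/2}\|f\|_{1,k},\qquad
 \|f\|_{-1,k}\ls|k|^{-1/2}\|f\|_{L^1},\qquad
 \|fg\|_{-1}\ls\|f\|_{-1}\|g\|_1 .
\end{equation}

\smallskip\noindent
{\bf(3)} An element $f$ of $H^s$ lies in $H^\infty$ if and only if
$y\mapsto f(\cdot+y)$ is a smooth curve in $H^s$. Hence a holomorphic map
between Sobolev spaces which commutes with translations restricts to a smooth
map from $H^\infty$ to $H^\infty$. This applies to the maps constructed below
and to the flows they generate.

\subsection{Definition of the Riccati Variables}
We write the spectral problem of \cite{df} as the system
\begin{equation}\label{eq:spec}
 \psi''+Q\psi=0,\qquad Q=V-zJ,\qquad V=\diag(q_1,q_2)=uI-\varphi S .
\end{equation}
Let $z=k^2$ with $k$ real, and set $p_j=w+\nu_j\rho'$. The vector with
components $\psi_j=\exp(kx+\int^xw+\nu_j\rho)$ solves \eqref{eq:spec} if and
only if
\begin{equation}\label{eq:ric0}
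 p_j'+2kp_j+p_j^2+q_j=k^2(e^{-2\nu_j\rho}-1),\qquad j=1,2 .
\end{equation}
Adding and subtracting these equations gives the equivalent system
\begin{equation}\label{eq:ric}
 \left\{\begin{array}{l}
 (\p+2k)w=-u-w^2-(\rho')^2+k^2(\cosh2\rho-1),\\[2pt]
 (\p^2+2k\p+2k^2)\rho=\varphi-2w\rho'-k^2(\sinh2\rho-2\rho).
 \end{array}\right.
\end{equation}
Now let $z=ik^2$ with $k>0$, and put $M_0=k(I+iJ)/\sqrt2$, so that $M_0^2=zJ$.
The solutions of $\psi'=M\psi$, where $M=M_0+m$, solve \eqref{eq:spec} if and
only if
\begin{equation}\label{eq:mric}
 m'+M_0m+mM_0+m^2+V=0 .
\end{equation}
Dropping the nonlinear terms in \eqref{eq:ric} and \eqref{eq:mric} gives
\begin{gather*}
 w^0=-(\p+2k)^{-1}u,\qquad \rho^0=(\p^2+2k\p+2k^2)^{-1}\varphi,\\
 m^0=-(\p+2M_0)^{-1}(uI)+(\p+\sqrt2k)^{-1}\varphi S .
\end{gather*}
We denote by $B(r)$ the open ball of radius $r$ about $0$ in the complex space
$H^{-1}\times H^{-1}$.

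\begin{Lemma}\label{le:ric}
There is $\delta_0\in(0,1)$ with the following property. For $q\in B(\delta_0)$
and $|k|\ge1$, system \eqref{eq:ric} has a unique small solution
$(w(k),\rho(k))\in L^2\times H^1$. For $k\ge1$, equation \eqref{eq:mric} has a
unique small solution $m(k)\in L^2$. They satisfy
\begin{align}
 \|w\|+\|\rho\|_{1,k}+\|m\|&\ls N(k),\label{eq:ric1}\\
 \|w-w^0\|+\|\rho-\rho^0\|_{1,k}+\|m-m^0\|&\ls|k|^{-1/2}N(k)^2.\label{eq:ric2}
\end{align}
They are continuous in $k$, commute with translations, and are holomorphic and
Lipschitz in $q$, uniformly in $k$. The linearizations of \eqref{eq:ric} and
\eqref{eq:mric} at these solutions are injective on $L^2\times H^1$ and on
$L^2$. If $q$ is real, then $w$ and $\rho/\epsilon$ are real.
\end{Lemma}

\begin{proof}
The symbols of the two operators on the left of \eqref{eq:ric} have moduli
$(\xi^2+4k^2)^{1/2}$ and $(\xi^4+4k^4)^{1/2}$. The map $m\mapsto M_0m+mM_0$ is
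normal, and its eigenvalues have real part $\sqrt2k$ and modulus at most $2k$.
Thus the inverses of the linear operators take the norm $\|\cdot\|_{-1,k}$
boundedly to the norms in \eqref{eq:ric1}. On a ball of radius $r\le1$ for the
latter norms we have $\|\rho\|_{L^\infty}\ls1$. There the nonlinear terms have
size $O(r^2)$ and Lipschitz constant $O(r)$ as maps into $L^1$. By
\eqref{eq:emb}, the equations are fixed point problems for holomorphic
contractions on a small ball. This gives all the assertions but the last, which
follows from uniqueness.
\end{proof}

The functions $p_j(k)$ are only in $L^2$, but their differences are smoother.
We shall decrease $\delta_0$ a finite number of times.

\begin{Lemma}\label{le:diff}
Let $(k,l)=(2,1)$, or $(k,l)=(\kappa,-\kappa)$ with $\kappa\ge1$. Then
$d_j=p_j(k)-p_j(l)$ is a holomorphic map from $B(\delta_0)$ into $H^1$, and
$\|d_j\|_{1,k}\ls kN(k)$.
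\end{Lemma}

\begin{proof}
We know that $\|d_j\|\ls N(k)$. When we subtract the two equations
\eqref{eq:ric0}, the potential cancels and we obtain
\[
 d_j'=-\big(p_j(k)+p_j(l)\big)d_j+F_j,\qquad\|F_j\|\ls kN(k).
\]
So $d_j'\in L^1+L^2$. Hence $d_j$ is bounded, and therefore $d_j\in H^1$. By
\eqref{eq:emb}, $\|d_j\|_{1,k}\ls\delta_0\|d_j\|_{1,k}+kN(k)$, which gives the
estimate. Finally, a map which is holomorphic into $L^2$ and bounded in $H^1$ is
holomorphic into $H^1$.
\end{proof}

Our new unknown is
\[
 G(q)=\big(w(2)-w(1),\ \rho(2)-\rho(1)\big).
\]
We write $\|\cdot\|_\sharp$ for the norm of $H^1\times H^2$ and $\|\cdot\|_*$
for the norm of $H^{-2}\times H^{-1}$. By Lemma \ref{le:diff}, $G$ is bounded
and holomorphic from $B(\delta_0)$ into $H^1\times H^2$. Its derivative at $0$,
\[
 G_0q=\Big(\frac{2}{(\p+2)(\p+4)}\,u,\
 \frac{-2(\p+3)}{(\p^2+2\p+2)(\p^2+4\p+8)}\,\varphi\Big),
\]
satisfies $\|G_0q\|_\sharp\approx\|q\|_{-1}$.

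\begin{Lemma}\label{le:G}
If $\delta\le\delta_0/2$ is small enough, then for $q,\tilde q\in B(\delta)$ and
$K\ge1$,
\begin{gather}
 \|G(q)-G_0q\|_\sharp\ls\|q\|_{-1}^2,\qquad
 \|G(q)-G(\tilde q)\|_\sharp\approx\|q-\tilde q\|_{-1},\label{eq:G1}\\
 \|q-\tilde q\|_{-1}\ls K^3\|G(q)-G(\tilde q)\|_*+N(K;q)+N(K;\tilde q).
 \label{eq:G2}
\end{gather}
\end{Lemma}

\begin{proof}
The Cauchy estimates give $\|DG(q)-G_0\|\ls\|q\|_{-1}$ in operator norm on
$B(\delta_0/2)$, and \eqref{eq:G1} follows. For $|\xi|\ge K$, the mean of
$|e^{iy\xi}-1|^2$ over $|y|\le1/K$ is bounded below. Since $G$ is Lipschitz and
commutes with translations,
\[
 \|P_{\ge K}G(q)\|_\sharp\ls\sup_{|y|\le1/K}\|q(\cdot+y)-q\|_{-1}\ls N(K;q).
\]
Together with \eqref{eq:G1} and $\|P_{<K}F\|_\sharp\ls K^3\|F\|_*$, this proves
\eqref{eq:G2}.
\end{proof}

We put $B=B(\delta)$. The number $\delta$ will be decreased once more in
Proposition \ref{pr:apriori}; the implicit constants do not depend on it.

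\subsection{Definition of the Approximating Vector Fields}
Let $\kappa\ge4$ and let $q\in B(\delta_0)$ be smooth. Let $f$ and $g$ be the
solutions of \eqref{eq:spec} with $z=\kappa^2$ which correspond to $k=\kappa$
and to $k=-\kappa$. Their Wronskian $W=f'\cdot g-f\cdot g'$ is constant, and we
normalize it to be $4\kappa^3$. With $d_j=p_j(\kappa)-p_j(-\kappa)$ and
$\sigma=\rho(\kappa)+\rho(-\kappa)$, this means that
\begin{equation}\label{eq:fg}
 f_ig_j=\frac{4\kappa^3\,e^{\nu_i\rho(\kappa)+\nu_j\rho(-\kappa)}}
 {e^{\sigma}(2\kappa+d_1)+e^{-\sigma}(2\kappa+d_2)} .
\end{equation}
By Lemma \ref{le:diff}, the denominator is $4\kappa(1+O(\delta_0))$ uniformly in
$x$. We define two matrices by $\Gamma_{ij}=f_ig_j+g_if_j$ and
\begin{equation}\label{eq:Lambda}
 \Lambda_{ij}=f_ig_j'+g_if_j'
 =f_ig_j\big(p_j(-\kappa)-\kappa\big)+g_if_j\big(p_j(\kappa)+\kappa\big).
\end{equation}
Formulas \eqref{eq:fg} and \eqref{eq:Lambda} define $\Gamma$ and $\Lambda$ for
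every $q\in B(\delta_0)$. On a circle they are periodic.

\begin{Lemma}\label{le:Gamma}
For $q\in B(\delta_0)$ and $\kappa\ge4$,
\[
 \|\kappa^{-2}\Gamma_{ij}-2\|_{1,\kappa}+\kappa^{-2}\|\Lambda_{ij}\|
 +\|\Gamma_{jj}-2\kappa^2-h_j\|_{-1}\ls N(\kappa).
\]
\end{Lemma}

\begin{proof}
Write $N=N(\kappa)$. The functions $\rho(\pm\kappa)$ and $d_j/\kappa$ are $O(N)$
in the norm $\|\cdot\|_{1,\kappa}$ and are small in $L^\infty$. So
\eqref{eq:fg} gives $\|\kappa^{-2}f_ig_j-1\|_{1,\kappa}\ls N$. This bounds the
first term. It also bounds the second, because the constant parts cancel in
\eqref{eq:Lambda}.

For the third term we expand \eqref{eq:fg} and use
$d_1+d_2=2(w(\kappa)-w(-\kappa))$:
\[
 \Gamma_{jj}-2\kappa^2=2\kappa^2\nu_j\sigma-\kappa\big(w(\kappa)-w(-\kappa)\big)
 +O\big(\kappa^2|\sigma|^2+|d_1|^2+|d_2|^2\big).
\]
The remainder is $O(N^2)$ in $L^1\subset H^{-1}$. For $k=\pm\kappa$, the
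equations \eqref{eq:ric} and the bound \eqref{eq:ric1} give
\[
 \|2kw+u\|_{-1}+\|2k^2\rho-\varphi\|_{-1}
 \ls\|w\|+\|\rho'\|+\kappa\|\rho\|+N^2\ls N .
\]
Hence $\Gamma_{jj}-2\kappa^2=u+2\nu_j\varphi+O(N)$ in $H^{-1}$.
\end{proof}

We now set
\begin{equation}\label{eq:Xk}
 Z_\kappa(q)_j=\kappa^2(3\Lambda_{j^*j}+\Lambda_{jj^*}),\qquad
 X_\kappa(q)=Z_\kappa(q)-2\kappa^2q' .
\end{equation}
The map $Z_\kappa$ is bounded and holomorphic from $B(\delta_0)$ into $H^{-1}$,
so it is Lipschitz on $B$. It takes real $q$ to real $q$: this is clear for
$\epsilon=1$, and for $\epsilon=i$ complex conjugation interchanges the indices
$1$ and $2$ in $q_j$, $p_j$ and $\Lambda_{ij}$.

Let $q\in B$ and $\dot q$ be smooth, and put $\dot V=\diag(\dot q_1,\dot q_2)$.
We say that $(A,C)$ is a \emph{Lax pair for $\dot q$ at $z$} if each of $A$ and
$C$ is a constant combination of $I$ and $J$ plus a matrix with entries in
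$H^\infty$, and if for every solution $\psi$ of \eqref{eq:spec}
\begin{equation}\label{eq:lax}
 (\p^2+Q)(A\psi'+C\psi)=-\dot V\psi .
\end{equation}
The next lemma is verified in the Appendix. Its first part is the Lax
representation of \cite{df}.

\begin{Lemma}\label{le:lax}
Let $q\in B$ be smooth, $\Omega=\diag(h_1,h_2)$ and $\zeta=\kappa^2$.

\noindent{\bf i.)} $(\Omega+2zJ,\,-\frac12\Omega')$ is a Lax pair for $X(q)$ at
every $z\in\mathbb C$.

\noindent{\bf ii.)} We have $Z_\kappa(q)_j=\mathcal D_j\Gamma_{jj}$, and hence
$X_\kappa(q)_j=\mathcal D_j(\Gamma_{jj}-2\kappa^2)$. A Lax pair for
$X_\kappa(q)$ at $z\ne\pm\zeta$ is
\[
 A=\theta_1\Gamma_d+\theta_2\Gamma_o-2\kappa^2I,\quad
 C=-\theta_1\Lambda_d-\theta_2\Lambda_o,\quad
 \theta_1=\frac{\zeta^2}{\zeta^2-z^2},\quad
 \theta_2=\frac{\zeta z}{\zeta^2-z^2}.
\]
\end{Lemma}

\begin{Lemma}\label{le:evol}
Let $(A,C)$ be a Lax pair for $\dot q$ at $z$, and let a dot denote the
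derivative in the direction $\dot q$.

\noindent{\bf i.)} If $z=k^2$ with $|k|\ge1$, and $\psi$ is the solution given
by $(w(k),\rho(k))$, then
\[
 \dot w=\tfrac12(\ell_1+\ell_2)',\qquad\dot\rho=\tfrac12(\ell_1-\ell_2),
 \qquad\text{where}\quad\ell_j=(A\psi'+C\psi)_j/\psi_j .
\]
{\bf ii.)} If $z=ik^2$ with $k\ge1$, then $\dot m=L'+[L,M]$, where $L=AM+C$.
\end{Lemma}

\begin{proof}
By \eqref{eq:lax}, $\psi+\eta(A\psi'+C\psi)$ solves the spectral problem with
potential $V+\eta\dot V$ up to $O(\eta^2)$, locally in $x$. Computing its
Riccati variables to first order in $\eta$, we see that the stated expressions
solve the linearization of \eqref{eq:ric}. The same argument with a fundamental
matrix of $\psi'=M\psi$ applies to \eqref{eq:mric}. The constant parts of $A$
and $C$ have $(1,1)^t$ as an eigenvector and commute with $M_0$. So $\ell_1$ and
$\ell_2$ differ from one and the same constant by $H^\infty$ functions, and
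$L'+[L,M]\in H^\infty$. We conclude by the injectivity in Lemma \ref{le:ric}.
\end{proof}

The following fact is also proved in the Appendix.

\begin{Lemma}\label{le:comm}
For smooth $q\in B$ we have $DZ_\kappa(q)X(q)=DX(q)Z_\kappa(q)$.
\end{Lemma}

\subsection{Estimates for the New Unknown}
The next proposition shows that $X$ makes sense in $H^{-1}$ when it is written
in terms of $G$, and that $X_\kappa$ approximates it there.

\begin{Proposition}\label{pr:main}
For smooth $q\in B$ and $\kappa\ge4$,
\[
 \|DG(q)X(q)\|_*\ls\|q\|_{-1},\qquad
 \|DG(q)(X_\kappa(q)-X(q))\|_*\ls N(\kappa;q).
\]
\end{Proposition}

\begin{proof}
Let $k\in\{1,2\}$ and $d_j=p_j(2)-p_j(1)$. For the field $X$, Lemmas
\ref{le:lax} and \ref{le:evol} apply with
\[
 \ell_j(k)=h_j(k+p_j)-\tfrac12h_j'+2k^2e^{-2\nu_j\rho}(k+p_{j^*}).
\]
Therefore
\begin{gather}
 DG(q)X(q)=\big(\tfrac12(r_1+r_2)',\ \tfrac12(r_1-r_2)\big),\label{eq:Gflow}\\
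 r_j=\ell_j(2)-\ell_j(1)
 =h_j(1+d_j)+\Big[2k^2e^{-2\nu_j\rho(k)}\big(k+p_{j^*}(k)\big)\Big]_{k=1}^{k=2}.
 \nonumber
\end{gather}
The products $h_jp_j$ are not defined for $q\in H^{-1}$, but only their
difference $h_jd_j$ appears in $r_j$, and $d_j\in H^1$. The bracket equals $14$
plus a function whose $L^2$ norm is $O(\|q\|_{-1})$. The constant drops out of
\eqref{eq:Gflow}, so \eqref{eq:emb} gives the first estimate.

For $X_\kappa$ we have the same formula \eqref{eq:Gflow} with
$r_j^\kappa=\ell_j^\kappa(2)-\ell_j^\kappa(1)$, where
\[
 \ell_j^\kappa(k)=(\theta_1\Gamma_{jj}-2\kappa^2)(k+p_j)-\theta_1\Lambda_{jj}
 +\theta_2e^{-2\nu_j\rho}\big(\Gamma_{12}(k+p_{j^*})-\Lambda_{jj^*}\big).
\]
Let $\equiv$ denote equality up to a constant independent of $j$ and a function
whose $L^2$ norm is $O(N(\kappa))$. We have $\theta_1=1+O(\kappa^{-4})$,
$\theta_2=k^2\kappa^{-2}\theta_1$ and $\|q\|_{-1}\le\kappa N(\kappa)$. By Lemma
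\ref{le:Gamma}, $\kappa^{-2}\Gamma_{ij}-2$ is $O(N(\kappa))$ in
$L^2\cap L^\infty$, and $\kappa^{-2}\Lambda_{ij}$ is $O(N(\kappa))$ in $L^2$.
Hence
\[
 \ell_j^\kappa(k)\equiv(\Gamma_{jj}-2\kappa^2)(k+p_j)-\Lambda_{jj}
 +2k^2e^{-2\nu_j\rho}(k+p_{j^*}).
\]
The term $\Lambda_{jj}$ does not depend on $k$, so
\[
 r_j^\kappa-r_j\equiv(\Gamma_{jj}-2\kappa^2-h_j)(1+d_j).
\]
This is $O(N(\kappa))$ in $H^{-1}$, by Lemmas \ref{le:diff} and \ref{le:Gamma}
and by \eqref{eq:emb}.
\end{proof}

\section{On the Conservation Laws}

\subsection{Two Families of Invariants}
For real $q\in B$ and $k\ge1$ we define
\[
 \alpha(k)=\int\big(w^2+(\rho')^2-k^2(\cosh2\rho-1)\big)dx,\qquad
 \beta(k)=\frac12\operatorname{Re}\int\tr\big((I-iJ)m^2\big)dx .
\]

\begin{Lemma}\label{le:cons}
Smooth real solutions of $q_t=X(q)$ or of $q_t=X_\kappa(q)$ in $B$ conserve
$\alpha(k)$ and $\beta(k)$ for all $k\ge1$. Moreover, up to errors
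$O(k^{-1/2}N(k)^3)$,
\begin{align}
 \alpha(k)&=\int\Big(\frac{|\hat u|^2}{\xi^2+4k^2}
 +\epsilon^2\frac{(\xi^2-2k^2)|\hat v|^2}{\xi^4+4k^4}\Big)d\xi,\label{eq:alpha}\\
 \beta(k)&=\int\Big(\frac{(\xi^2-4k^2)|\hat u|^2}{\xi^4+16k^4}
 +\epsilon^2\frac{|\hat v|^2}{\xi^2+2k^2}\Big)d\xi.\label{eq:beta}
\end{align}
\end{Lemma}

\begin{proof}
By \eqref{eq:ric}, the integrand of $\alpha$ equals $-u-2kw-w'$. Multiplying
\eqref{eq:mric} by $I-iJ=\sqrt2kM_0^{-1}$ and taking the trace, we get
\[
 \tr\big((I-iJ)m^2\big)=-2u-2\sqrt2k\tr m-\tr\big((I-iJ)m\big)' .
\]
Along $X$ we have $u_t=(\frac12u''+\frac32u^2-3\varphi^2)'$. Along $X_\kappa$ we
have $u_t=2\kappa^2(\Gamma_{12}-u)'$, because
$\Lambda_{12}+\Lambda_{21}=\Gamma_{12}'$. By Lemma \ref{le:evol},
$w_t=\frac12(\ell_1+\ell_2)'$ and $\tr m_t=(\tr L)'$. So the time derivative of
each integrand is the $x$-derivative of an $H^\infty$ function. It is also
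integrable, so its integral is zero. The value $k=\kappa$, which Lemma
\ref{le:lax} excludes for $\alpha$, follows by continuity in $k$.

By \eqref{eq:ric1} and \eqref{eq:ric2}, we make an error $O(k^{-1/2}N(k)^3)$
when we replace $w,\rho,m$ by $w^0,\rho^0,m^0$, and $\cosh2\rho-1$ by
$2(\rho^0)^2$. Plancherel's theorem then gives \eqref{eq:alpha}. In $\beta$, the
terms which are bilinear in $u$ and $\varphi$ are multiples of $\tr S=\tr JS=0$.
The multiplier of $|\hat u|^2$ is
\[
 \tfrac12\tr\big((I-iJ)(\xi^2+4ik^2J)^{-1}\big)=\frac{\xi^2-4k^2}{\xi^4+16k^4},
\]
and \eqref{eq:beta} follows.
\end{proof}

We call two real points of $B$ \emph{isospectral} if they have the same
$\alpha(k)$ and $\beta(k)$ for all $k\ge1$. We call an integer $n\ge2$
\emph{admissible} if $n\equiv0\pmod4$ in the case $b>0$, or $n\equiv2\pmod4$ in
the case $b<0$.

\begin{Lemma}\label{le:coer}
Let $q,\tilde q\in B$ be smooth, real and isospectral. Then for $K\ge1$
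\begin{equation}\label{eq:tail}
 \Theta(K;\tilde q)^2\ls N(K;q)^2+K^{-1/2}N(K;\tilde q)^3 .
\end{equation}
If $b>0$, the left side may be replaced by $N(K;\tilde q)^2$. For admissible $n$,
\begin{equation}\label{eq:high}
 \|\tilde q\|_n\ls_n\|q\|_n+\|\tilde q\|_{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
{\bf i.)} Put $E(k)=\alpha(k)+\epsilon^2\beta(k)$. If $b>0$, then
$\epsilon^2=-1$, and the quadratic part of $E(k)$ is
\[
 \int\Big(\frac{32k^4|\hat u|^2}{(\xi^2+4k^2)(\xi^4+16k^4)}
 +\frac{8k^4|\hat v|^2}{(\xi^2+2k^2)(\xi^4+4k^4)}\Big)d\xi
 \approx\int\frac{k^4|\hat q|^2}{(\xi^2+k^2)^3}d\xi .
\]
Summing over $k=K,2K,4K,\dots$, we obtain a quantity comparable to $N(K)^2$. The
errors add up to $O(K^{-1/2}N(K)^3)$. This proves the claims about $K$ for
$b>0$.

If $b<0$, then $\epsilon^2=1$, and the quadratic part of $E(k)$ is
\[
 \int\Big(\frac{2\xi^4|\hat u|^2}{(\xi^2+4k^2)(\xi^4+16k^4)}
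 +\frac{2\xi^4|\hat v|^2}{(\xi^2+2k^2)(\xi^4+4k^4)}\Big)d\xi
 \approx\int\frac{\xi^4|\hat q|^2}{(\xi^2+k^2)^3}d\xi .
\]
For $k=K$ this is $\gtrsim\Theta(K)^2$ and $\ls N(K)^2$, which gives
\eqref{eq:tail}.

\noindent{\bf ii.)} Solving \eqref{eq:ric} for the terms $2kw$ and $2k^2\rho$
determines recursively formal series $w\sim\sum_{i\ge1}k^{-i}w_i$ and
$\rho\sim\sum_{i\ge2}k^{-i}\rho_i$. Their coefficients are differential
polynomials in $u,\varphi$ without constant term. If $u,\varphi$ have weight $2$
and $\p$ has weight $1$, then $w_i$ has weight $i+1$ and $\rho_i$ has weight
$i$. For any $r$, sufficiently long partial sums solve \eqref{eq:ric} exactly
for a potential which differs from $q$ by $O(k^{-r})$ in $H^{-1}$. By the
Lipschitz bound in Lemma \ref{le:ric}, the series are asymptotic expansions as
$k\to+\infty$. So $\alpha(k)$ has an asymptotic expansion too, and its
coefficients agree for $q$ and $\tilde q$.

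For even $n$, expanding \eqref{eq:alpha} shows that the coefficient of
$k^{-2n-2}$ is
\begin{equation}\label{eq:In}
 4^{-n-1}\|\p^nu\|^2-\epsilon^2(-1)^{n/2}2^{-n-1}\|\p^nv\|^2+\cdots,
\end{equation}
where the dots stand for integrals of monomials of degree $d\ge3$ carrying
$2n+4-2d$ derivatives. If $n$ is admissible, both quadratic terms are positive.
After integration by parts, each factor in a monomial carries at most $n-1$
derivatives. Estimate each factor in $L^d$ by Sobolev's inequality, and
interpolate between $H^{-1}$ and $H^n$. The integral of the monomial is then at
most
\[
 C\|q\|_n^\theta\|q\|_{-1}^{d-\theta}\le\eta\|q\|_n^2+C_\eta\|q\|_{-1}^2,
 \qquad\theta=\frac{2n+3-d/2}{n+1}<2,
\]
for any $\eta>0$. Comparing \eqref{eq:In} for $q$ and $\tilde q$ gives
\eqref{eq:high}.
\end{proof}

\subsection{A Priori Estimates}
Let $I_b=\R$ if $b>0$, and $I_b=[-1,1]$ if $b<0$.

\begin{Proposition}\label{pr:apriori}
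If $\delta$ is small enough, there are $C_0\ge1$ and $\delta_1>0$, with
$C_0\delta_1<\delta$, such that the following holds. Let $q$ be a smooth real
solution of $q_t=X(q)$, or of $q_t=X_\kappa(q)$ in $B$, on a subinterval of
$I_b$ containing $0$. If $\|q(0)\|_{-1}\le\delta_1$, then $q(t)$ is isospectral
with $q(0)$, and
\[
 \|q(t)\|_{-1}\le C_0\|q(0)\|_{-1},\qquad
 \|q(t)\|_n\ls_n\|q(0)\|_n\quad\text{for admissible }n .
\]
\end{Proposition}

\begin{proof}
By a continuity argument, it is enough to prove the first bound as long as $q$
stays in $B$. The other claims then follow from Lemma \ref{le:cons} and
\eqref{eq:high}. If $b>0$, Lemma \ref{le:coer} with $K=1$ gives
$\|q(t)\|_{-1}^2\ls\|q(0)\|_{-1}^2+\delta\|q(t)\|_{-1}^2$, and we are done.

If $b<0$, it gives only
$\|P_{\ge1}q(t)\|_{-1}\ls\|q(0)\|_{-1}+\delta^{1/2}\|q(t)\|_{-1}$. For the low
frequencies we use \eqref{eq:G1} and Proposition \ref{pr:main}:
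\begin{align*}
 \|P_{<1}q(t)\|_{-1}\ls\|G_0q(t)\|_*&\ls\|G(q(t))\|_*+\delta\|q(t)\|_{-1}\\
 &\ls\|q(0)\|_{-1}+\Big|\int_0^t\|q(t')\|_{-1}dt'\Big|+\delta\|q(t)\|_{-1}.
\end{align*}
We add the two estimates, absorb the terms containing $\delta$, and apply
Gronwall's inequality.
\end{proof}

\section{On the Cauchy Problem}

\subsection{Well-Posedness}
The field $Z_\kappa$ is holomorphic and Lipschitz on $B$ and commutes with
translations. So the flow of $X_\kappa$ is
$\Phi_\kappa(t)=e^{-2\kappa^2t\p}e^{tZ_\kappa}$, where $e^{tZ_\kappa}$ is the
flow of an ordinary differential equation in $H^{-1}$. It preserves smoothness,
by Section \ref{ss:comments}-{\bf(3)}. By Proposition \ref{pr:apriori}, for
smooth real data of norm at most $\delta_1$ it is defined on all of $I_b$, and
\begin{equation}\label{eq:lip}
 \|\Phi_\kappa(t)q_0-\Phi_\kappa(t)\tilde q_0\|_{-1}
 \le e^{C_\kappa|t|}\|q_0-\tilde q_0\|_{-1}.
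\end{equation}

\begin{Lemma}\label{le:exist}
If $q_0$ is smooth and real and $\|q_0\|_{-1}\le\delta_1$, then \eqref{eq:X} has
a smooth real solution on $I_b$ with $q(0)=q_0$.
\end{Lemma}

\begin{proof}
By Proposition \ref{pr:apriori}, the functions
$q^\kappa(t)=\Phi_\kappa(t)q_0$ are bounded in $L^\infty(I_b;H^n)$ for every
$n$, uniformly in $\kappa$. We have
$X_\kappa(q)_j-X(q)_j=\mathcal D_j(\Gamma_{jj}-2\kappa^2-h_j)$ and
$N(\kappa;q)\le\kappa^{-1}\|q\|$. So Lemma \ref{le:Gamma} gives
\[
 \|\p_tq^\kappa-X(q^\kappa)\|_{-4}=O(\kappa^{-1}).
\]
By interpolation and the Arzel\`a-Ascoli theorem, a subsequence converges
locally uniformly, together with all its $x$-derivatives. The limit solves
\eqref{eq:X} and lies in $L^\infty(I_b;H^n)$ for all $n$. By the equation it is
a smooth solution.
\end{proof}

\begin{Proposition}\label{pr:approx}
Let $q$ be a smooth real solution of \eqref{eq:X} on a subinterval of $I_b$
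containing $0$, with $\|q_0\|_{-1}\le\delta_2:=\delta_1/C_0$. Put
$\omega(K)=N(\sqrt K;q_0)+K^{-1/8}$. Then for $\kappa\ge4$ and $K\ge1$,
\[
 \|q(t)-\Phi_\kappa(t)q_0\|_{-1}\ls K^3|t|\,\omega(\kappa)+\omega(K).
\]
\end{Proposition}

\begin{proof}
For smooth $y$, both $D(e^{tZ_\kappa})(y)X(y)$ and $X(e^{tZ_\kappa}y)$ solve the
linear equation $\eta_t=DZ_\kappa(e^{tZ_\kappa}y)\eta$ in $H^{-1}$, the second
by Lemma \ref{le:comm}. They agree at $t=0$, so they are equal. Since $X$
commutes with translations, $D\Phi_\kappa(t)(y)X(y)=X(\Phi_\kappa(t)y)$.

For $t'$ between $0$ and $t$, let $y(t')=\Phi_\kappa(t-t')q(t')$. By two
applications of Proposition \ref{pr:apriori}, $y(t')$ is well defined, lies in
$B$, and is isospectral with $q_0$. Moreover
\[
 y(0)=\Phi_\kappa(t)q_0,\qquad y(t)=q(t),\qquad
 \frac{dy}{dt'}=X(y)-X_\kappa(y).
\]
Splitting the frequencies at $\sqrt K$ and using \eqref{eq:tail}, we find for
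all $K\ge1$
\[
 N(K;y(t'))^2\le\Theta(\sqrt K;y(t'))^2+2K^{-1}\|y(t')\|_{-1}^2\ls\omega(K)^2 .
\]
Proposition \ref{pr:main} now gives
$\|G(y(t))-G(y(0))\|_*\ls|t|\,\omega(\kappa)$, and we conclude with
\eqref{eq:G2}.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{th:wp}
Let $a=1/2$, $b\ne0$ and $-1\le s<0$, and consider \eqref{eq:hs} on $\R$ or on
$\T$. There is $C=C(b)\ge1$ such that the following holds, with
$\lambda=C(1+R)^2$, for data satisfying $\|(u_0,v_0)\|_{-1}\le R$.

\noindent{\bf i.)} If $b>0$, the IVP is globally well-posed in $H^s\times H^s$.

\noindent{\bf ii.)} If $b<0$, the IVP is locally well-posed in $H^s\times H^s$,
with existence time $\lambda^{-3}$.

\noindent
For all $t\in\R$ in the first case, and for $|t|\le\lambda^{-3}$ in the second,
\begin{equation}\label{eq:bound}
 \|(u,v)(t)\|_{s,\lambda}\ls_{s,b}\|(u_0,v_0)\|_{s,\lambda}.
\end{equation}
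For smooth solutions, \eqref{eq:bound} also holds when $s$ is an admissible
integer.
\end{Theorem}

\begin{proof}
By \eqref{eq:scale}, it suffices to treat data with $\|q_0\|_{-1}<\delta_2$ on
the time interval $I_b$, with $\lambda=1$ in \eqref{eq:bound}. Smooth solutions
exist by Lemma \ref{le:exist}. They are unique, because by Proposition
\ref{pr:approx} each of them equals $\lim_{\kappa\to\infty}\Phi_\kappa(t)q_0$.
For $s=-1$ and for admissible integers, \eqref{eq:bound} is Proposition
\ref{pr:apriori}.

Let $q_0^i$ be smooth data which converge to $q_0$ in $H^s$, and let $q^i$ be
the corresponding solutions. The data form a precompact set in $H^{-1}$, so
$\bar\omega(K)=\sup_iN(\sqrt K;q_0^i)+K^{-1/8}$ tends to $0$ as $K\to\infty$.
For $[-T,T]\subset I_b$, Proposition \ref{pr:approx} and \eqref{eq:lip} give
\[
 \sup_{|t|\le T}\|q^i(t)-q^l(t)\|_{-1}
 \ls\bar\omega(K)+K^3T\bar\omega(\kappa)+e^{C_\kappa T}\|q_0^i-q_0^l\|_{-1}.
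\]
Choosing first $K$, then $\kappa$, and then $i$ and $l$ large, we see that
$(q^i)$ is a Cauchy sequence in $C([-T,T];H^{-1})$.

Suppose now that $-1<s<0$. Summing over $K=K_0,2K_0,4K_0,\dots$, we have
\[
 \sum_KK^{2s+2}\Theta(K;q)^2\approx_s\|P_{\ge K_0}q\|_s^2,\qquad
 \sum_KK^{2s+2}N(K;q)^2\approx_s\|q\|_{s,K_0}^2 .
\]
Thus \eqref{eq:tail} implies, for every $K_0\ge1$,
\begin{equation}\label{eq:equi}
 \|P_{\ge K_0}q^i(t)\|_s^2\ls_s\|q_0^i\|_{s,K_0}^2+K_0^{-1/2}\|q^i(t)\|_s^2 .
\end{equation}
Take $K_0$ large depending on $s$, and bound the lower frequencies by the
$H^{-1}$ estimate. This gives $\|q^i(t)\|_s\ls_s\|q_0^i\|_s$. It follows that
the right side of \eqref{eq:equi} tends to $0$ as $K_0\to\infty$, uniformly in
$i$ and $t$. So $(q^i)$ is a Cauchy sequence in $C([-T,T];H^s)$.

Since this holds for every sequence of smooth data converging to $q_0$, the
limit depends only on $q_0$. By a diagonal argument it depends continuously on
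$q_0$. The bound \eqref{eq:bound} passes to the limit.
\end{proof}

\begin{Remark}
The right side of \eqref{eq:Gflow} is a continuous map from $B$ into
$H^{-2}\times H^{-1}$. Hence, after scaling, every solution given by Theorem
\ref{th:wp} satisfies
\[
 \p_tG(q)=\big(\tfrac12(r_1+r_2)',\ \tfrac12(r_1-r_2)\big)
\]
in the sense of distributions. Since $DG(q)$ is invertible, this equation is
equivalent to \eqref{eq:hs} for smooth $q$. The solutions of \cite{yz1,yz2} are
limits of smooth solutions, so they coincide with ours.
\end{Remark}

\subsection{Ill-Posedness below $H^{-1}$}
For the component $u$, ill-posedness is inherited from KdV \cite{mo1,mo2,ca}.
The following argument treats both components at once.

\begin{Theorem}\label{th:ill}
Let $a=1/2$, $b\ne0$ and $\min\{s_1,s_2\}<-1$. On $\R$ and on $\T$ there are
smooth solutions $(u^\mu,v^\mu)$ of \eqref{eq:hs}, times $t_\mu\to0$ and a test
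function $\theta$ such that, as $\mu\to\infty$,
\[
 \|u^\mu(0)\|_{s_1}+\|v^\mu(0)\|_{s_2}\to0,\qquad
 \Big|\int\theta\,u^\mu(t_\mu)\,dx\Big|\to\infty .
\]
In particular $\|u^\mu(t_\mu)\|_r\to\infty$ for every $r\in\R$.
\end{Theorem}

\begin{proof}
Choose $j$ with $s_j<-1$, and $0<\gamma<\min\{1/4,-1-s_j\}$. Let $\chi\ne0$ be a
real Schwartz function with compactly supported Fourier transform on $\R$, and
let $\chi=\cos x$ on $\T$. Choose a test function $\theta$ with
$\int\theta'\chi^2\ne0$. For large integers $\mu$, let the $j$-th component of
$(u_0,v_0)$ be $A_\mu\chi(x)\cos\mu x$, where $A_\mu=\mu^{1+\gamma}$, and let
the other component be zero. These data tend to $0$ in $H^{s_1}\times H^{s_2}$.

Their $H^{-1}$ norm is $O(\mu^\gamma)$. So Theorem \ref{th:wp} applies with
$\lambda\approx\mu^{2\gamma}\ll\mu$, on a time interval of length
$\lambda^{-3}\gg\mu^{-2}$. Interpolating \eqref{eq:bound} between $-1$ and an
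admissible integer, we get on this interval
\[
 \|(u,v)(t)\|\ls A_\mu,\qquad\|(u,v)(t)\|_1\ls\mu A_\mu .
\]
Let $e=u^2+\frac23bv^2$ be the density in \eqref{eq:mass}. From \eqref{eq:hs},
\[
 u_t=\Big(\frac12u''+\frac32e\Big)',\qquad
 e_t=\Big(uu''-\frac12(u')^2+2u^3+\frac23b\big((v')^2-2vv''\big)\Big)' .
\]
Put $F(t)=\int\theta'e\,dx$. Then $|F(0)|\gtrsim A_\mu^2$ for large $\mu$, and
\[
 \Big|\frac{dF}{dt}\Big|\ls\|(u,v)\|_1^2+\|u\|_{L^3}^3
 \ls\mu^2A_\mu^2+\mu^{1/2}A_\mu^3\ls\mu^2A_\mu^2 .
\]
So, if $c>0$ is small, $F$ keeps its sign and $|F|\gtrsim A_\mu^2$ up to the
time $t_\mu=c\mu^{-2}$. Finally,
\[
 \int\theta u(t_\mu)\,dx=\int\theta u_0\,dx-\frac32\int_0^{t_\mu}F\,dt
 +O(t_\mu A_\mu).
\]
The first and last terms tend to $0$. The middle one has modulus
$\gtrsim\mu^{2\gamma}$.
\end{proof}

\subsection{Blow-up for Negative $b$}
We use a transformation from KdV to \eqref{eq:hs}. It is of the kind studied in
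\cite{we,lu,hl}, and we claim no novelty for the formula. We verify it directly.

\begin{Lemma}\label{le:backlund}
Let $U_t=\frac12U'''+3UU'$, and suppose that
\begin{equation}\label{eq:tau}
 \tau_t+\tau'''+3U\tau'=0,\qquad(\tau'')^2-2\tau'\tau'''-4U(\tau')^2=4 .
\end{equation}
Then $u=U+2(\log\tau)''$ and $v=2/\tau$ solve \eqref{eq:hs} with $a=1/2$ and
$b=-3$, wherever $\tau>0$.
\end{Lemma}

\begin{proof}
First, $v_t+v'''+3uv'=-2\tau^{-2}(\tau_t+\tau'''+3U\tau')=0$. Next, by the
second identity in \eqref{eq:tau} the zeros of $\tau'$ are simple.
Differentiating that identity and dividing by $\tau'$ gives
$\tau''''+4U\tau''+2U'\tau'=0$. Using the equation for $U$ and the first
identity in \eqref{eq:tau}, we find that
$u_t-(\frac12u''+\frac32u^2-3v^2)'$ is the $x$-derivative of
\[
 -\frac3\tau\big(\tau''''+4U\tau''+2U'\tau'\big)
 -\frac3{\tau^2}\big((\tau'')^2-2\tau'\tau'''-4U(\tau')^2-4\big),
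\]
which is zero.
\end{proof}

\begin{Theorem}\label{th:blow}
Let $a=1/2$ and $b<0$. On $\R$ and on $\T$ there is a smooth solution of
\eqref{eq:hs} on an interval $[0,T)$, with $T<\infty$, such that
$\|v(t)\|_r\to\infty$ as $t\uparrow T$ for every $r\in\R$.
\end{Theorem}

\begin{proof}
We may take $b=-3$. Let $P_0=x+x^2e^{-x^2}$ on $\R$, and
$P_0=\sin x+\sin^2x\cos x$ on $\T$. The only zeros of $P_0$ are $0$ and, on
$\T$, also $\pi$. We have $P_0'(0)=1$ and $P_0''(0)=2$. On $\T$ we also have
$P_0'(\pi)=-1$ and $\int P_0=0$. Define
\[
 U_0=\frac{(P_0')^2-2P_0P_0''-1}{4P_0^2}.
\]
The numerator vanishes at the zeros of $P_0$, and so does its derivative
$-2P_0P_0'''$. Hence $U_0$ is smooth, and on $\R$ it is a Schwartz function. The
KdV equation preserves the Schwartz class and the class of smooth periodic
functions \cite{ka,bs}. Let $U$ be the solution of $U_t=\frac12U'''+3UU'$ with
datum $U_0$, and let $P$ solve the transport equation
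\[
 P_t=UP'-U'P,\qquad P(0)=P_0 .
\]
On $\T$ the function $P$ is periodic, and on $\R$ the function $P-x$ is
Schwartz. The zeros of $P$ move along the characteristics.

A direct computation shows that $\Xi=(P')^2-2PP''-4UP^2$ satisfies
$\Xi_t=U\Xi'$. Therefore $\Xi\equiv1$, and the zeros of $P$ are simple. Since
$\Xi'=-2P(P'''+4UP'+2U'P)$, the last factor vanishes, and so
$P_t=-(P''+3UP)'$. Choose $\tau_0$ with $\tau_0'=2P_0$, and put
\[
 \tau(t)=\tau_0-2\int_0^t(P''+3UP)\,dt' .
\]
Then $\tau'=2P$, and \eqref{eq:tau} holds. On $\T$ the function $\tau$ is
periodic. On $\R$ the function $\tau-x^2$ is bounded and has a Schwartz
derivative.

The minimum of $\tau(t)$ is attained at the zero $x(t)$ of $P(t)$ which starts
from $x(0)=0$. Its time derivative is $\tau_t(x(t),t)=-2P''(x(t),t)$, which is
negative on some interval $[0,T]$. We add a constant to $\tau_0$ so that
$\min\tau(T)=0$. Then $\tau>0$ for $0\le t<T$, and Lemma \ref{le:backlund}
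yields a smooth solution on $[0,T)$. The function $\tau(T)$ has a double zero at
$x(T)$, so $1/\tau(T)$ is not integrable there. By Fatou's lemma,
$\int\theta v(t)\,dx\to\infty$ for every test function $\theta\ge0$ with
$\theta(x(T))>0$.
\end{proof}

\begin{Remark}
On $\R$, an explicit example is obtained from Lemma \ref{le:backlund} with
\[
 U=2\sech^2(x+2t),\qquad\tau=x^2+c-2x\tanh(x+2t).
\]
We have $c_0:=\max_x(2x\tanh x-x^2)<1$. If $c_0<c<1$, then $\tau>0$ at $t=0$,
while $\tau(\pm1,t)\to c-1<0$ as $t\to\pm\infty$. This solution blows up in both
time directions.
\end{Remark}

\subsection{Future Work}
Our proof uses integrability throughout, and it does not apply to $a\ne1/2$. It
also leaves out $b=0$, where the invariants do not involve $v$. It would be of
interest to know whether well-posedness in $H^{-1}$ singles out the value
$a=1/2$, and to characterize the data which give global solutions when $b<0$.

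\section{Appendix}
We verify the algebraic identities used in Section 2.

\begin{proof}[Proof of Lemma \ref{le:lax}]
{\bf i.)} If $\psi''=-Q\psi$, then
\[
 (\p^2+Q)(A\psi'+C\psi)=\big(A''+2C'+[Q,A]\big)\psi'
 -\big(2A'Q+AQ'-C''-[Q,C]\big)\psi .
\]
Take $A=\Omega+2zJ$ and $C=-\frac12\Omega'$. Then $A''+2C'=0$, and
$[Q,A]=z[2V+\Omega,J]=0$ because $2V+\Omega=3uI$. The second parenthesis equals
\[
 \diag(\mathcal D_1h_1,\mathcal D_2h_2)
 +z\Big(J\big(2V-\tfrac12\Omega\big)'-\tfrac32\Omega'J\Big).
\]
The coefficient of $z$ vanishes, since $J(2V-\frac12\Omega)J=\frac32\Omega$.

\noindent{\bf ii.)} From $f_j''=-q_jf_j+\zeta f_{j^*}$ and the same equation for
$g$ we get
\[
 (f_jg_j)'''=-2q_j'f_jg_j-4q_j(f_jg_j)'+\zeta(3\Lambda_{j^*j}+\Lambda_{jj^*}).
\]
This is the identity $\mathcal D_j\Gamma_{jj}=Z_\kappa(q)_j$.

Let $\psi$ solve \eqref{eq:spec}, and put
\[
 y_+=\Gamma\psi'-\Lambda\psi
 =f\,(g\cdot\psi'-g'\cdot\psi)+g\,(f\cdot\psi'-f'\cdot\psi).
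\]
We have $(g\cdot\psi'-g'\cdot\psi)'=(z-\zeta)\,g\cdot J\psi$ and
$f''+Qf=(\zeta-z)Jf$, and likewise with $f$ and $g$ interchanged. Hence
\[
 (\p^2+Q)y_+=(z-\zeta)\big([\Gamma,J]\psi'+\Sigma\psi\big),\qquad
 \Sigma=J\Lambda+2\Lambda^tJ+\Lambda J .
\]
The vectors $Sf$ and $Sg$ solve \eqref{eq:spec} with spectral parameter
$-\zeta$. As $\Gamma$ is symmetric, $[\Gamma,J]$ is off-diagonal. So
$y_-=S\Gamma S\psi'-S\Lambda S\psi$ satisfies
\[
 (\p^2+Q)y_-=(z+\zeta)\big([\Gamma,J]\psi'-S\Sigma S\psi\big).
\]
It follows that
\[
 y=\frac\zeta2\Big(\frac{y_+}{\zeta-z}+\frac{y_-}{\zeta+z}\Big)
 =(\theta_1\Gamma_d+\theta_2\Gamma_o)\psi'
 -(\theta_1\Lambda_d+\theta_2\Lambda_o)\psi
\]
satisfies $(\p^2+Q)y=-\zeta\Sigma_d\psi$. Here
$\zeta\Sigma_{jj}=\zeta(3\Lambda_{j^*j}+\Lambda_{jj^*})=Z_\kappa(q)_j$. Since
also $(\p^2+Q)\psi'=-V'\psi$, we obtain \eqref{eq:lax} for $X_\kappa$. Finally,
$\Gamma-2\kappa^2(I+J)$ and $\Lambda$ have entries in $H^\infty$, so $A$ and $C$
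have the required form.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:comm}]
Let $\p_X$ and $\p_Z$ denote the derivatives along $X$ and $Z_\kappa$. The
function $\Gamma_{jj}=8\kappa^3f_jg_j/W$ depends on $f$ and $g$ only through
their Riccati variables. By Lemma \ref{le:evol}, we may therefore compute
$\p_X\Gamma_{jj}$ from the variations
\[
 \dot f=Af'-\tfrac12A'f,\qquad\dot g=Ag'-\tfrac12A'g,\qquad A=\Omega+2\zeta J .
\]
The matrices $A$ and $Q$ are symmetric and commute, so
$\dot W=-g\cdot[A,Q]f=0$. Hence
\[
 \p_X\Gamma_{jj}=h_j\Gamma_{jj}'-h_j'\Gamma_{jj}+4\zeta\Lambda_{jj^*} .
\]
On the other hand $h_j=\frac12(3q_{j^*}-q_j)$, so \eqref{eq:Xk} gives
$\p_Zh_j=4\zeta\Lambda_{jj^*}$. Fix $j$ and write $F=\Gamma_{jj}$, $h=h_j$ and
$\mathcal D=\mathcal D_j$. We have shown that
\[
 \p_XF-\p_Zh=hF'-h'F .
\]
For any functions $F$ and $h$, expanding both sides shows that
\[
 2(\mathcal Dh)F'+(\mathcal Dh)'F-2(\mathcal DF)h'-(\mathcal DF)'h
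 =\mathcal D(Fh'-F'h).
\]
Since $\p_Xq_j=\mathcal Dh$ and $\p_Zq_j=\mathcal DF$, we conclude that
\[
 \p_X(\mathcal DF)-\p_Z(\mathcal Dh)
 =\mathcal D\big(\p_XF-\p_Zh+Fh'-F'h\big)=0 .\qedhere
\]
\end{proof}

\end{document}
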